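\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Prob}{\mathcal P}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\title{On tame systems and strongly exposed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:}
Primary 46B22, 37B05. Secondary 46B20, 54D80, 54H15.}


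\keywords{almost equicontinuous, dentable set, enveloping semigroup,
Fr\'echet differentiability, minimal idempotent, Rosenthal space,
strongly exposed point, tame system.}

\begin{abstract}
Glasner, Megrelishvili and Uspenskij showed that a compact metric
$G$-space has a metrizable enveloping semigroup exactly when it is
hereditarily almost equicontinuous. This reflects the geometry of
Asplund spaces. We find the corresponding geometry for spaces not
containing $\ell_1$, and the corresponding dynamics for tame systems.
For a separable Banach space $V$ we prove the equivalence of the
following: (1) $V$ does not contain $\ell_1$; (2) every
weak$^*$ compact convex subset of $V^*$ is the norm closed convex hull
of its strongly exposed points; (3) every nonempty such set is
dentable; (4) the bidual of every equivalent norm is Fr\'echet
differentiable on a dense $G_\delta$-subset of $V^{**}$. Separability
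cannot be omitted. We also prove that a compact metric $G$-space is
tame if and only if, in every closed set of probability measures on
it, the whole orbit of a generic point is controlled, up to any given
error, by finitely many elements of the enveloping semigroup.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let a topological group $G$ act continuously on a compact metric space
$(X,d)$. We call $(G,X)$ a {\em dynamical system}, or a
{\em $G$-space}. Its {\em enveloping semigroup} $E(X)$ consists of all
pointwise limits of nets of translations $x\mapsto gx$. The metric
$$
d_G(x,y)=\sup_{g\in G}d(gx,gy)
$$
measures how far two orbits ever move apart. A {\em proper
representation} of $(G,X)$ on a Banach space $V$ is a strongly
continuous action of $G$ on $V$ by linear isometries, together with an
equivariant embedding of $X$ in the weak$^*$ compact dual ball
$B_{V^*}$. All our Banach spaces are real. A space is {\em Asplund} if
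its separable subspaces have separable duals, and {\em Rosenthal} if it
has no subspace isomorphic to $\ell_1$.

Our starting point is a theorem of Glasner, Megrelishvili and
Uspenskij.

\begin{theorem}[{\cite[Theorem 9.14]{GM06},
\cite[Theorem 1.2 and Section 6.4]{GMU}}]\label{th:GMU}
For a compact metric $G$-space $X$, these three properties are
equivalent:
\begin{enumerate}
\item $E(X)$ is metrizable;
\item $X$ is hereditarily almost equicontinuous (HAE): for every closed
$Y\subset X$ the identity map $(Y,d)\to(Y,d_G)$ has a dense set of
points of continuity;
\item $(G,X)$ has a proper representation on an Asplund space.
\end{enumerate}
\end{theorem}

Condition (2) is the dynamical form of a geometric property of Asplund
spaces. To describe it, let $C\subset V^*$ be nonempty and bounded, and
put $\sigma_C(\xi)=\sup_{x\in C}\xi(x)$ for $\xi\in V^{**}$. The sets
$$
S(\xi,\alpha)=\{x\in C:\xi(x)>\sigma_C(\xi)-\alpha\},\qquad\alpha>0,
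$$
are the {\em slices} of $C$. The set $C$ is {\em dentable} if it has
slices of arbitrarily small norm diameter. A point $x\in C$ is
{\em strongly exposed} by $\xi$ if $\xi(x)=\sigma_C(\xi)$ and
$\diam S(\xi,\alpha)\to0$ as $\alpha\to0$; we then also say that $\xi$
strongly exposes $C$. By the work of Namioka, Phelps and Stegall (see
\cite{NP,Ph}), $V$ is Asplund if and only if every weak$^*$ compact
convex subset of $V^*$ is the weak$^*$ closed convex hull of those of
its points that are strongly exposed by elements of $V$. Equivalently,
every nonempty weak$^*$ compact subset of $V^*$ has a point of
weak$^*$-to-norm continuity. Equivalently again, every continuous
convex function on $V$ is generically Fr\'echet differentiable.

HAE systems form a small class: the minimal ones are equicontinuous.
Much of the later work on enveloping semigroups concerns the far larger
class of {\em tame} systems, those for which $E(X)$ is a Rosenthal
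compactum; see \cite{Ko,GM06,KL,GM22}. Glasner and Megrelishvili
\cite{GM12} proved that $X$ is tame if and only if it has a proper
representation on a separable Rosenthal space. Thus conditions (1) and
(3) of Theorem~\ref{th:GMU} have tame counterparts. The purpose of this
paper is to supply the counterparts of condition (2) and of the
geometry behind it.

There is an evident obstacle. On a Sturmian subshift, which is tame,
$d_G$ is a discrete metric. Likewise, if $V$ is Rosenthal but not
Asplund, then $V^*$ contains bounded closed convex sets that are not
dentable. Accordingly, the known geometric characterizations of
Rosenthal spaces involve weaker notions. Odell and Rosenthal \cite{OR}
in the separable case, and Haydon \cite{Ha} in general, showed that $V$
is Rosenthal if and only if every weak$^*$ compact convex subset of
$V^*$ is the norm closed convex hull of its {\em extreme} points.
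Bourgain showed that such sets have small {\em convex combinations} of
slices (see \cite{GGMS}); this property, called strong regularity, does
not by itself produce small slices \cite{GGMS,LR}. E.~Saab and P.~Saab
\cite{SS} obtained slices on which {\em one} given element of $V^{**}$
has small oscillation, and Giles \cite{Gi} gave a related
characterization by differentiability. The standard test case, the dual
of the James tree space, was studied in detail by Schachermayer
\cite{Sch}.

It turns out that for weak$^*$ compact sets the strong notions are all
available, once the exposing functionals are taken from $V^{**}$. For a
convex function $\varphi$ on $V$ we write
$\varphi^*(x)=\sup_{v\in V}(x(v)-\varphi(v))$ for $x\in V^*$, and
$\varphi^{**}(\xi)=\sup_{x\in V^*}(\xi(x)-\varphi^*(x))$ for
$\xi\in V^{**}$.

\begin{theorem}\label{th:main}
For a separable Banach space $V$, the following are equivalent:
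\begin{enumerate}
\item $V$ is Rosenthal;
\item for every nonempty weak$^*$ compact convex $C\subset V^*$, the
functionals that strongly expose $C$ form a norm dense
$G_\delta$-subset of $V^{**}$;
\item every weak$^*$ compact convex subset of $V^*$ is the norm closed
convex hull of its strongly exposed points;
\item every nonempty weak$^*$ compact convex subset of $V^*$ is
dentable;
\item for every weak$^*$ compact $Y\subset V^*$, the points of
continuity of the identity map
$(Y,\mathrm{weak})\to(Y,\mathrm{norm})$ are weak$^*$ comeagre in $Y$;
\item for every Lipschitz convex function $\varphi$ on $V$, the
function $\varphi^{**}$ is Fr\'echet differentiable on a norm dense
$G_\delta$-subset of $V^{**}$;
\item for every equivalent norm on $V$, the bidual norm has a point of
Fr\'echet differentiability.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (1) implies the other conditions.
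We know of no earlier proof even of $(1)\Rightarrow(4)$. The converse
implications are essentially known: they follow from an example of
Talagrand presented in \cite{GGMS}, as developed by Langemets and
L\'opez-P\'erez \cite{LL}. In contrast with Haydon's theorem,
separability is necessary here. Example~\ref{ex:nonsep} gives a
nonseparable Rosenthal space for which (2)--(7) all fail.

We turn to dynamics. Let $Y\subset X$ be closed. Call $x\in Y$ a
{\em point of $E$-equicontinuity of $Y$} if for every $\e>0$ there are
$p_1,\dots,p_k\in E(X)$ and $\delta>0$ such that
$$
y\in Y,\quad\max_{j\le k}d(p_jx,p_jy)<\delta
\quad\Longrightarrow\quad d_G(x,y)\le\e .
$$
This notion is the same for all compatible metrics. If the $p_j$ are
required to be translations, it reduces to ordinary equicontinuity at
$x$. Say that $X$ is {\em $E$-HAE} if the points of $E$-equicontinuity
of $Y$ are comeagre in $Y$ for every closed $Y\subset X$. Let
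$\Prob(X)$ be the $G$-space of Borel probability measures on $X$, with
the weak$^*$ topology.

\begin{theorem}\label{th:dyn}
For a compact metric $G$-space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is tame, that is, $E(X)$ is a Rosenthal compactum;
\item the systems $X$ and $\Prob(X)$ are $E$-HAE;
\item every nonempty closed convex subset of $\Prob(X)$ has a point of
$E$-equicontinuity.
\end{enumerate}
\end{theorem}

The closest earlier result in this direction seems to be the density of
compressible types, proved by Bays, Kaplan and Simon \cite{BKS} for set
systems of finite VC-dimension. We compare the two in
Section~\ref{s:appl}.

Section~\ref{s:pre} collects the classical facts that we use. Both
theorems rest on a covering theorem for tame families of functions,
which is proved in Section~\ref{s:cover} by means of a minimal
idempotent in an auxiliary compact semigroup. Sections~\ref{s:part1}
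and~\ref{s:part2} contain the two directions of Theorem~\ref{th:main},
and Section~\ref{s:dyn} contains the proof of Theorem~\ref{th:dyn}.
Applications and examples are given in Section~\ref{s:appl}.

\section{Topology and convexity: prerequisites}\label{s:pre}

Let $Y$ be a compact space. A bounded family $\F\subset C(Y)$ is
{\em tame} if every sequence in $\F$ has a pointwise convergent
subsequence. By Rosenthal's theorem \cite{Ro74}, a Banach space $V$ is
Rosenthal if and only if $B_V$ is a tame family of functions on
$B_{V^*}$.

\begin{proposition}[\cite{Ro74,Ro77,BFT}]\label{p:ros}
Let $Y$ be compact metric and let $\F\subset C(Y)$ be bounded.
\begin{enumerate}
\item If $\F$ is tame, then every function in the pointwise closure of
$\F$ is the pointwise limit of a sequence from $\F$.
\item If $\F$ is not tame, then there are reals $a<b$ and a sequence
$(f_n)$ in $\F$ with the following property. For every
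$\omega\in\{0,1\}^\N$ there is $y\in Y$ such that $f_n(y)\le a$
whenever $\omega_n=0$, and $f_n(y)\ge b$ whenever $\omega_n=1$.
\end{enumerate}
\end{proposition}

The next proposition is a form of the Bishop--Phelps and
Br\o ndsted--Rockafellar theorems.

\begin{proposition}\label{p:BP}
Let $C\subset V^*$ be nonempty, bounded, norm closed and convex. Let
$\xi\in V^{**}$ and $\eta,\e>0$.
\begin{enumerate}
\item A point $x\in C$ maximizes on $C$ some $\xi'\in V^{**}$ with
$\norm{\xi'-\xi}\le\eta$ if and only if
$\xi(y-x)\le\eta\norm{y-x}$ for all $y\in C$.
\item Every point of the slice $S(\xi,\eta\e)$ is within distance $\e$
of such a point $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $x$ maximizes $\xi'$, then $\xi(y-x)\le(\xi-\xi')(y-x)$ for
$y\in C$, which gives the inequality in (1). Conversely, suppose that
$\xi\le\eta\norm{\cdot}$ on the convex set $C-x$, which contains $0$.
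The sandwich form of the Hahn--Banach theorem gives $\zeta\in V^{**}$
with $\norm\zeta\le\eta$ and $\xi\le\zeta$ on $C-x$. Take
$\xi'=\xi-\zeta$. In view of (1), assertion (2) is Ekeland's
variational principle for $\xi$ on the complete metric space $C$.
\end{proof}

\begin{proposition}[\v Smulyan; see \cite{Ph}]\label{p:Sm}
Let $C$ be as in Proposition~\ref{p:BP}. For $\e>0$, the set $O_\e$ of
all $\xi\in V^{**}$ that determine some slice of $C$ of diameter
$\le\e$ is norm open. A functional $\xi$ lies in
$\bigcap_{\e>0}O_\e$ if and only if it strongly exposes $C$, and if and
only if $\sigma_C$ is Fr\'echet differentiable at $\xi$.
\end{proposition}

\begin{proposition}[Choquet, Bauer; see \cite{PhC}]\label{p:Ch}
Let $V$ be separable and let $C\subset V^*$ be weak$^*$ compact and
convex. The set $\ext C$ of extreme points is a weak$^*$ $G_\delta$ in
$C$. Every point of $C$ is the barycenter of a probability measure
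carried by $\ext C$. The only probability measure on $C$ whose
barycenter is a given $x\in\ext C$ is the Dirac measure at $x$.
\end{proposition}

Let $\Gamma$ be a discrete abelian group. The compact space
$\beta\Gamma$ of ultrafilters on $\Gamma$ is a semigroup, which we
write multiplicatively:
$$
A\in pq\iff\{u\in\Gamma:A-u\in q\}\in p .
$$
For each $q$ the map $p\mapsto pq$ is continuous. For a bounded
function $h$ on $\Gamma$, let $\hat h$ be its continuous extension to
$\beta\Gamma$, and put $(qh)(u)=\lim_{w\to q}h(u+w)$. Then
$$
\hat h(q)=(qh)(0),\qquad \hat h(pq)=\widehat{qh}(p).
$$

\begin{proposition}[{see \cite[Chapters 1, 2 and Lemma 4.14]{HS}}]
\label{p:idem}
\leavevmode
\begin{enumerate}
\item If $S$ is a closed subsemigroup of $\beta\Gamma$, then every
nonempty left ideal of $S$ contains an idempotent $e$ such that $eSe$
is a group with identity $e$.
\item Let $e$ be an idempotent, $A\in e$, and
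$A^\star=\{u\in A:A-u\in e\}$. Then $A^\star\in e$, and
$A^\star-u\in e$ for every $u\in A^\star$.
\end{enumerate}
\end{proposition}

\section{Tame families: a covering theorem}\label{s:cover}

Throughout this section $Y$ is a compact metric space, $\F$ is a
nonempty bounded subset of $C(Y)$, $K$ is the pointwise closure of $\F$
in $\R^Y$, and
$$
\rho(x,y)=\sup_{F\in\F}|F(x)-F(y)| .
$$
For $L\subset Y$ and $\e>0$, let $L^\e$ be the set of all $x\in L$ with
the following property: for any $h_1,\dots,h_k\in K$ and $\eta>0$ there
is a finitely supported probability measure $\lambda$ on
$\{y\in L:\rho(x,y)>\e\}$ such that
$$
\Big|\int h_j\,d\lambda-h_j(x)\Big|<\eta\qquad(j=1,\dots,k).
$$
In other words, the functions in $K$ cannot separate $x$ from the
averages of distant points of $L$.

\begin{theorem}\label{th:cover}
Suppose that $\F$ is tame. Let $\e>0$, and let $\LL$ be a nonempty
collection of nonempty subsets of $Y$. Then for some $L\in\LL$ the set
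$L^\e$ can be covered by countably many closed sets, none of which
contains a member of $\LL$.
\end{theorem}

We first describe a configuration that is incompatible with tameness.
We then show that it appears whenever the conclusion of the theorem
fails.

Given integers $m_n\ge1$, consider the compact group
$Z=\prod_{n\ge1}\Z/(m_n+1)\Z$. Let $Z_n$ be the subgroup of sequences
whose first $n$ coordinates vanish. Let $\Gamma$ be the subgroup of
finitely supported sequences, and put $\Gamma_n=\Gamma\cap Z_n$. Let
$\Lambda_n$ be the set of the $m_n$ nonzero sequences supported at the
$n$-th coordinate, and put $\Lambda=\bigcup_n\Lambda_n$.

\begin{proposition}\label{p:model}
Let $\mathcal G\subset C(Z)$ be bounded and let $\e>0$. Assume that:
\begin{enumerate}
\item[(A)] for every $a\in\Lambda$ there is $F_a\in\mathcal G$ with
$F_a(a)-F_a(0)\ge\e$;
\item[(B)] for every $n$, all $F_1,\dots,F_n\in\mathcal G$ and all
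$w_1,\dots,w_n\in\Gamma_n$ there is a probability measure $\lambda$ on
$\Lambda_n$ such that
$$
\Big|\int F_j(a+w_j)\,d\lambda(a)-F_j(w_j)\Big|\le\frac5n
\qquad(j=1,\dots,n).
$$
\end{enumerate}
Then $\mathcal G$ is not tame.
\end{proposition}

The proof combines the maximum principle for harmonic functions with
the Galvin--Glazer method from the proof of Hindman's theorem.

\begin{proof}
{\em Step 1: an exact mean value property.} Let $H_n$ be the pointwise
closure in $\R^\Gamma$ of the set of functions $u\mapsto F(u+w)$, where
$F\in\mathcal G$ and $w\in\Gamma_n$. Put $H=\bigcap_nH_n$. The
ultrafilters that contain every $\Gamma_n$ form a closed subsemigroup
$S_0$ of $\beta\Gamma$. Since $H_n$ is closed and invariant under
translations by $\Gamma_n$, we have $sH\subset H$ for all $s\in S_0$.

For any $h_1,\dots,h_n\in H_n$ there is a probability measure $\lambda$
on $\Lambda_n$ with $|\int h_j\,d\lambda-h_j(0)|\le5/n$ for all $j$.
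Indeed, $\Lambda_n$ is finite, so this is a closed condition on
$(h_1,\dots,h_n)$, and by (B) it holds on a dense subset of $(H_n)^n$.

For a finite set $\Phi\subset H$ and $N\ge1$, consider the Radon
probability measures $\mu$ on $\beta\Gamma$ that are carried by the
closure of $\bigcup_{n>N}\Lambda_n$ and satisfy
$|\int\hat h\,d\mu-h(0)|\le1/N$ for $h\in\Phi$. They form a weak$^*$
compact set, which is nonempty by the preceding paragraph, applied with
$n\ge\max(|\Phi|,5N)$. These sets decrease as $\Phi$ and $N$ grow, so
they have a common element $\mu$. Every ultrafilter in $\supp\mu$
contains $\Lambda$ and belongs to $S_0$, and
\begin{equation}\label{e:mean}
\int\hat h\,d\mu=h(0)\qquad(h\in H).
\end{equation}

{\em Step 2: an idempotent.} Fix $r\in\supp\mu$ and define
$$
\theta(u)=\lim_{a\to r}F_a(u+a)-\lim_{a\to r}F_a(u)\qquad(u\in\Gamma).
$$
This is a difference of two elements of $H$, and $\theta(0)\ge\e$ by
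(A). For $s\in S_0$ the function $s\theta$ is again a difference of two
elements of $H$, so \eqref{e:mean} gives
\begin{equation}\label{e:harm}
\hat\theta(s)=\int\hat\theta(ps)\,d\mu(p).
\end{equation}
Let $S\subset S_0$ be the smallest closed subsemigroup containing
$\supp\mu$. Let $J$ be the nonempty closed set of points where
$\hat\theta|S$ attains its maximum. This maximum is at least $\e$,
because $\int\hat\theta\,d\mu=\theta(0)$.

If $s\in J$, then the integrand in \eqref{e:harm} is continuous in $p$
and is at most $\hat\theta(s)$ on $\supp\mu$. Hence $ps\in J$ for every
$p\in\supp\mu$. The set $\{p\in S:pJ\subset J\}$ is therefore a closed
subsemigroup containing $\supp\mu$, and so it equals $S$. Thus $J$ is a
left ideal of $S$.

By Proposition~\ref{p:idem} there is an idempotent $e\in J$ such that
$eSe$ is a group. Let $t$ be the inverse of $ere$ in this group. As
$et=t$, we obtain
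\begin{equation}\label{e:ert}
e=ert,\qquad\hat\theta(e)\ge\e .
\end{equation}

{\em Step 3: a sequence with no convergent subsequence.} The set
$A=\{u\in\Gamma:\theta(u)>\e/2\}$ belongs to $e$. Pick
$u_0\in A^\star$, and put $U_0=\{u_0\}$ and $N_0=0$. Suppose that a
finite set $U_{k-1}\subset A^\star$ and an integer $N_{k-1}$ have been
defined. Then
$$
B=\Gamma_{N_{k-1}}\cap\bigcap_{u\in U_{k-1}}(A^\star-u)\in e .
$$
Since $e=e(rt)$, there is $v_k\in B$ with $B-v_k\in rt$. This means
that $\{a:B-v_k-a\in t\}\in r$. Moreover $\theta(u+v_k)>\e/2$ for all
$u\in U_{k-1}$. By the definition of $\theta$, we can therefore choose
$a_k\in\Lambda$ such that $B-v_k-a_k\in t$ and such that
$f_k=F_{a_k}$ satisfies
\begin{equation}\label{e:jump}
f_k(u+v_k+a_k)-f_k(u+v_k)>\e/2\qquad(u\in U_{k-1}).
\end{equation}
By uniform continuity there is $N_k>N_{k-1}$ such that $f_k$ oscillates
by less than $\e/8$ on each coset of $Z_{N_k}$. As $t\in S_0$, we can
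pick $w_k\in(B-v_k-a_k)\cap\Gamma_{N_k}$. Put
$$
b_k^0=v_k,\qquad b_k^1=v_k+a_k+w_k,\qquad
U_k=U_{k-1}+\{b_k^0,b_k^1\}.
$$
Both $b_k^0$ and $b_k^1$ lie in $B$. Hence $U_k\subset A^\star$, and
the construction continues.

Since $b_k^0,b_k^1\in\Gamma_{N_{k-1}}$, the formula
$z(\omega)=u_0+\sum_{k\ge1}b_k^{\omega_k}$ defines a continuous map
$z:\{0,1\}^\N\to Z$. Suppose that $\omega$ and $\omega'$ differ only at
the coordinate $k$, with $\omega_k=1$. For
$u=u_0+\sum_{j<k}b_j^{\omega_j}\in U_{k-1}$ we have
$$
z(\omega)\in u+v_k+a_k+Z_{N_k},\qquad z(\omega')\in u+v_k+Z_{N_k}.
$$
So $f_k(z(\omega))-f_k(z(\omega'))>\e/4$ by \eqref{e:jump}. Integration
against the uniform product measure gives
$$
\int(2\omega_k-1)f_k(z(\omega))\,d\omega\ge\e/8\qquad(k\ge1).
$$
If a subsequence of $(f_k)$ converged pointwise, then the corresponding
functions $f_k\circ z$ would converge in $L^2$. Since the functions
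$2\omega_k-1$ are orthonormal, the integrals above would tend to $0$
along this subsequence. Thus $\mathcal G$ is not tame.
\end{proof}

The recursion in the next proof is modelled on Miller's proof \cite{Mi}
of the Kechris--Solecki--Todorcevic dichotomy \cite{KST}.

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Replace $\F$ by a countable symmetric uniformly dense subset of
$\F\cup-\F$. This preserves tameness, $\rho$ and the sets $L^\e$.
Assume that the conclusion fails:
\begin{itemize}
\item[$(*)$] whenever $L\in\LL$ and $L^\e$ is covered by countably many
closed sets, one of these sets contains a member of $\LL$.
\end{itemize}

A {\em pattern of order $n$} is a tuple $\pi=(m,F_1,\dots,F_m,R)$,
where $m\ge1$, $F_i\in\F$, and $R\subset\Q^{m+1}$ is a finite set with
the following property. For any $r^1,\dots,r^n\in R$ there is a
probability vector $(\lambda_1,\dots,\lambda_m)$ such that
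\begin{equation}\label{e:pattern}
\Big|\sum_{i=1}^m\lambda_ir^j_i-r^j_0\Big|\le\frac3n
\qquad(j=1,\dots,n).
\end{equation}
There are countably many patterns. A tuple
$(y_0,\dots,y_m)\in Y^{m+1}$ {\em realizes} $\pi$ if
\begin{itemize}
\item $F_i(y_i)-F_i(y_0)\ge\e$ for $i=1,\dots,m$, and
\item for every $F\in\F$ the vector $(F(y_0),\dots,F(y_m))$ is at
distance $\le1/n$ from $R$ in the maximum norm.
\end{itemize}
The tuples realizing $\pi$ form a closed subset of $Y^{m+1}$.

We claim that for every $x\in L^\e$ and every $n$ there are
$y_1,\dots,y_m\in L$ such that $(x,y_1,\dots,y_m)$ realizes a pattern
of order $n$. For each $(h_1,\dots,h_n)\in K^n$, take a measure
$\lambda$ as in the definition of $L^\e$, with $\eta=1/n$. The same
measure serves for a neighborhood of this point of $K^n$. By
compactness, finitely many measures serve for all of $K^n$. Let
$y_1,\dots,y_m$ list the points of their supports. As
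$\rho(x,y_i)>\e$, there are $F_i\in\F$ with $F_i(y_i)-F_i(x)\ge\e$.
Choose a finite $R\subset\Q^{m+1}$ at Hausdorff distance less than
$1/n$ from the bounded set
$\{(F(x),F(y_1),\dots,F(y_m)):F\in\F\}$. Then $R$ satisfies
\eqref{e:pattern}, which proves the claim.

We now construct patterns $\pi_n$ of order $n$, with first entries
$m_n$, and closed sets $\Omega_n\subset Y^{W_n}$, where
$W_n=\prod_{j=1}^n\{0,\dots,m_j\}$. Write $0^n$ for the zero word in
$W_n$, and put $Y_w=\{c(w):c\in\Omega_n\}$ for $w\in W_n$. We start
with $\Omega_0=Y$, the set $W_0$ being a singleton. For $n\ge1$ we
require:
\begin{enumerate}
\item[(a)] if $c\in\Omega_n$ and $0\le i\le m_n$, then
$c(\cdot,i)\in\Omega_{n-1}$;
\item[(b)] if $c\in\Omega_n$, then
$(c(0^{n-1},i))_{0\le i\le m_n}$ realizes $\pi_n$;
\item[(c)] $\diam Y_w\le1/n$ for $w\in W_n$, in the metric of $Y$;
\item[(d)] $Y_{0^n}$ contains a member of $\LL$.
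\end{enumerate}
Note that (d) also holds for $n=0$.

Suppose that $\Omega_{n-1}$ is given, and let $L\in\LL$ be contained in
$Y_{0^{n-1}}$. Fix a finite cover $\mathcal V$ of $Y$ by closed sets of
diameter $\le1/n$. Consider a pattern $\pi$ of order $n$ with first
entry $m$, and a map
$\kappa:W_{n-1}\times\{0,\dots,m\}\to\mathcal V$. Let
$\Omega(\pi,\kappa)$ be the set of all maps
$c:W_{n-1}\times\{0,\dots,m\}\to Y$ that satisfy (a) and (b) for $\pi$,
and have $c(w)\in\kappa(w)$ for all $w$. This set is compact, and hence
so is
$$
A(\pi,\kappa)=\{c(0^n):c\in\Omega(\pi,\kappa)\}.
$$
The countably many sets $A(\pi,\kappa)$ cover $L^\e$. Indeed, given
$y_0\in L^\e$, take $y_1,\dots,y_m\in L$ and $\pi$ from the claim. For
$0\le i\le m$ choose $c_i\in\Omega_{n-1}$ with $c_i(0^{n-1})=y_i$, and
put $c(w,i)=c_i(w)$. Then $c\in\Omega(\pi,\kappa)$ for a suitable
$\kappa$, and $c(0^n)=y_0$. By $(*)$, some $A(\pi,\kappa)$ contains a
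member of $\LL$. We let $\pi_n=\pi$ and $\Omega_n=\Omega(\pi,\kappa)$.

Form the group $Z$ from the numbers $m_n$, identifying
$\Z/(m_n+1)\Z$ with $\{0,\dots,m_n\}$. For $z\in Z$ the compact sets
$Y_{z|n}$ are nonempty by (d) and decrease by (a). By (c) their
intersection is a single point $\phi(z)$, and $\phi:Z\to Y$ is
continuous.

Let $a_{n,i}\in Z$ have $n$-th coordinate $i$ and all other coordinates
$0$. For every $w\in\Gamma_n$,
\begin{equation}\label{e:real}
(\phi(a_{n,i}+w))_{0\le i\le m_n}\ \text{ realizes }\ \pi_n .
\end{equation}
To see this, take $N>n$ and $c\in\Omega_N$. By (a) and (b), the tuple
$(c(0^{n-1},i,w_{n+1},\dots,w_N))_i$ realizes $\pi_n$. By (c), it is
within $1/N$ of the tuple in \eqref{e:real}. Now let $N\to\infty$.

Put $\mathcal G=\{F\circ\phi:F\in\F\}$. Taking $w=0$ in \eqref{e:real}
gives condition (A) of Proposition~\ref{p:model}. Next, for
$F_1,\dots,F_n\in\F$ and $w_1,\dots,w_n\in\Gamma_n$, each vector
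$(F_j(\phi(a_{n,i}+w_j)))_i$ is within $1/n$ of the set $R$ of the
pattern $\pi_n$. Together with \eqref{e:pattern}, this gives condition
(B). Hence $\mathcal G$ is not tame, which contradicts the tameness of
$\F$.
\end{proof}

\begin{corollary}\label{c:PC}
If $\F$ is tame, then the points $x$ with the following property are
comeagre in $Y$. For every $\e>0$ there are a neighborhood $L$ of $x$,
functions $h_1,\dots,h_k\in K$ and $\eta>0$ such that
$$
y\in L,\quad\max_{j\le k}|h_j(y)-h_j(x)|<\eta
\quad\Longrightarrow\quad\rho(x,y)\le\e .
$$
\end{corollary}

\begin{proof}
Fix $\e>0$. Given a nonempty open $O\subset Y$, apply
Theorem~\ref{th:cover} to the collection of all nonempty open subsets
of $O$. We get a nonempty open $L\subset O$ such that $L^\e$ is meagre.
Thus the open sets $L$ with $L^\e$ meagre have a dense union, and
countably many of them have the same union. It follows that comeagre
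many $x$ belong to $L\setminus L^\e$ for some open $L$. For such an $x$
the definition of $L^\e$, applied to Dirac measures, gives the required
$h_j$ and $\eta$. Finally intersect over $\e=1,1/2,1/3,\dots$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: Part 1}\label{s:part1}

Here we derive conditions (2)--(7) from condition (1). The main step
needs tameness only on the set under consideration. We write $B(x,\e)$
for the closed norm ball in $V^*$.

\begin{theorem}\label{th:local}
Let $V$ be a separable Banach space, and let $C\subset V^*$ be a
nonempty weak$^*$ compact convex set on which $B_V$ is a tame family.
Then the functionals that strongly expose $C$ form a norm dense
$G_\delta$-subset of $V^{**}$, and $C$ is the norm closed convex hull
of its strongly exposed points.
\end{theorem}

Step 2 below adapts Bourgain's use of support points in \cite{Bo}. The
difference is that arbitrary subsets of $C$ need not be dentable. We
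make up for this by showing that suitable sets of support points are
weak$^*$ Polish, so that Theorem~\ref{th:cover} can be applied.

\begin{proof}
We use the notation of Section~\ref{s:cover} for $Y=(C,\text{weak}^*)$
and $\F=B_V|C$. Then $\rho$ is the norm distance and
$K=B_{V^{**}}|C$. By Proposition~\ref{p:ros}(1), every
$\xi\in V^{**}$ is, on $C$, the pointwise limit of a bounded sequence
from $V$. By dominated convergence, $\xi(x)=\int\xi\,d\mu$ whenever $x$
is the barycenter of a probability measure $\mu$ on $C$. In view of
Proposition~\ref{p:Ch}, this has the following consequence.
\begin{itemize}
\item[$(**)$] Every maximizer of $\xi$ on $C$ is the barycenter of a
probability measure carried by the extreme points of $C$ that
maximize~$\xi$.
\end{itemize}

By Proposition~\ref{p:Sm} and Baire's theorem, the first assertion will
follow if $O_{4\e}$ is dense for every $\e>0$. Suppose instead that the
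open ball with center $\xi_0$ and radius $\delta_0$ misses $O_{4\e}$.
For $0<\delta<\delta_0$, let $D_\delta$ be the set of extreme points of
$C$ that maximize some $\xi$ with $\norm{\xi-\xi_0}\le\delta$. These
sets increase with $\delta$. They are nonempty by
Proposition~\ref{p:BP}(2) and $(**)$.

{\em Step 1: $D_\delta$ is a weak$^*$ $G_\delta$-subset of $C$.}
Since $V$ is separable, the function
$$
(x,y)\mapsto\xi_0(y)-\xi_0(x)-\delta\norm{y-x}
$$
is the pointwise limit of a sequence of weak$^*$ continuous functions
on $C\times C$. The set where it is positive is therefore
$\sigma$-compact, and so is the projection of this set to the first
coordinate. By Proposition~\ref{p:BP}(1), $D_\delta$ is obtained by
removing this projection from the $G_\delta$-set $\ext C$.

{\em Step 2: if $\delta<\delta'<\delta_0$ and $x\in D_\delta$, then $x$
lies in the norm closed convex hull of
$D_{\delta'}\setminus B(x,\e)$.}
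Otherwise there are $\zeta\in V^{**}$ and $\gamma>0$ such that
$$
\zeta(y)\le\zeta(x)-\gamma
\qquad(y\in D_{\delta'}\setminus B(x,\e)).
$$
After rescaling $\zeta$ and $\gamma$, we may assume that
$\norm\zeta<\delta'-\delta$. Let $x$ maximize $\xi$, where
$\norm{\xi-\xi_0}\le\delta$, and put $\xi_1=\xi+\zeta$. Choose $\eta>0$
with $\norm{\xi_1-\xi_0}+\eta\le\delta'$ and $\eta\diam C<\gamma$.

Let $\norm{\xi_2-\xi_1}\le\eta$. Then $\xi_2(y)<\xi_2(x)$ for every
$y\in D_{\delta'}\setminus B(x,\e)$. The extreme points that maximize
$\xi_2$ belong to $D_{\delta'}$, so they lie in $B(x,\e)$. This ball is
weak$^*$ compact and convex, so by $(**)$ it contains all maximizers of
$\xi_2$. Proposition~\ref{p:BP}(2) now shows that
$S(\xi_1,\eta\e)\subset B(x,2\e)$. Thus $\xi_1\in O_{4\e}$, although
$\norm{\xi_1-\xi_0}<\delta_0$. This contradiction completes Step 2.

{\em Step 3: if $\delta<\delta'<\delta_0$ and $U\subset C$ is
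relatively weak$^*$ open, then}
\begin{equation}\label{e:derived}
U\cap D_\delta\subset(U\cap D_{\delta'})^\e .
\end{equation}
Let $x\in U\cap D_\delta$. Step 2 gives finitely supported probability
measures $\lambda_n$ on $D_{\delta'}\setminus B(x,\e)$ whose
barycenters tend to $x$ in norm. Every cluster point of $(\lambda_n)$
in $\Prob(C)$ has barycenter $x$. Since $x$ is extreme, $\lambda_n$
converges to the Dirac measure at $x$, and so $\lambda_n(U)\to1$. The
barycenters of the normalized restrictions of $\lambda_n$ to $U$
therefore also tend to $x$ in norm. This proves \eqref{e:derived}.

{\em Step 4: application of the covering theorem.} Fix a countable base
$\mathcal U$ for the weak$^*$ topology of $C$. For each
$U\in\mathcal U$ that meets some $D_\delta$, put
$$
\delta(U)=\inf\{\delta:U\cap D_\delta\ne\emptyset\}.
$$
Let $\Delta$ be the interval $(0,\delta_0)$ with these countably many
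numbers removed. Let $\LL$ consist of all nonempty sets
$U\cap D_\delta$ with $U\in\mathcal U$ and $\delta\in\Delta$. This
collection is nonempty.

Take any $L=U\cap D_{\delta'}\in\LL$, with $\delta'\in\Delta$. Then
$\delta(U)<\delta'$, so there is $\delta\in\Delta$ with
$\delta(U)<\delta<\delta'$. The set $U\cap D_\delta$ is nonempty, is
Polish by Step 1, and is contained in $L^\e$ by Step 3. If countably
many weak$^*$ closed sets cover $L^\e$, then by Baire's theorem one of
them contains a nonempty set $U'\cap D_\delta$ with
$U'\in\mathcal U$, that is, a member of $\LL$. This contradicts
Theorem~\ref{th:cover}, and the first assertion is proved.

Finally, let $C_0\subset C$ be the norm closed convex hull of the
strongly exposed points. If $C_0\ne C$, then
$\{\xi:\sigma_{C_0}(\xi)<\sigma_C(\xi)\}$ is a nonempty open subset of
$V^{**}$. It contains no functional that strongly exposes $C$, which is
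impossible.
\end{proof}

Now let $V$ be separable and Rosenthal. Then $B_V$ is tame on every
weak$^*$ compact subset of $V^*$. Theorem~\ref{th:local} gives (2) and
(3), and hence (4). Corollary~\ref{c:PC}, applied to $\F=B_V|Y$, gives
(5).

For (6), let $\varphi$ be convex and $M$-Lipschitz. The function
$\varphi^*$ is weak$^*$ lower semicontinuous and bounded below, and it
is finite on a nonempty subset of $MB_{V^*}$ and nowhere else. Fix
$N>0$ and $T>\inf\varphi^*+2MN$. The set
$$
C=\{(x,t):\varphi^*(x)\le t\le T\}\subset(V\oplus\R)^*
$$
is nonempty, weak$^*$ compact and convex. By the choice of $T$, we have
$\varphi^{**}(\xi)=\sigma_C(\xi,-1)$ whenever $\norm\xi<N$. The space
$V\oplus\R$ is Rosenthal, so the functionals that strongly expose $C$
are dense in $V^{**}\oplus\R$. They form a cone, so those of the form
$(\xi,-1)$ are dense in $V^{**}\times\{-1\}$. By
Proposition~\ref{p:Sm}, and since $N$ is arbitrary, $\varphi^{**}$ is
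Fr\'echet differentiable on a dense set. The points of Fr\'echet
differentiability of a continuous convex function always form a
$G_\delta$-set \cite{Ph}, and (6) follows. If $\varphi$ is an
equivalent norm, then $\varphi^{**}$ is its bidual norm, so (6) implies
(7).

\section{Proof of Theorem~\ref{th:main}: Part 2}\label{s:part2}

The construction below is a variant of Talagrand's example in
\cite{GGMS}; see also \cite{LL}. We give it in a form that also serves
for Theorem~\ref{th:dyn}. The {\em weak} topology on measures is the
one induced by $C(Y)^{**}$.

\begin{proposition}\label{p:wild}
Let $Y$ be compact metric, and let $\F\subset C(Y)$ be bounded and not
tame. There are a nonempty weak$^*$ compact convex set
$M\subset\Prob(Y)$, a sequence $(f_n)$ in $\F$ and $c>0$ with the
following property. Every $\mu\in M$ is the weak limit of two sequences
$(\mu_n^+)$ and $(\mu_n^-)$ in $M$ such that
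$\mu_n^+(f_n)-\mu_n^-(f_n)\ge c$ for all $n$.
\end{proposition}

\begin{proof}
Take $a<b$ and $(f_n)$ from Proposition~\ref{p:ros}(2), and put
$\Sigma=\{0,1\}^\N$. The closed set of points at which no $f_n$ takes a
value in $(a,b)$ maps continuously onto $\Sigma$ in the natural way.
This map has a Borel section $\iota$, and the restriction of $\iota$ to
some dense $G_\delta$-set $\bigcap_jO_j$ is continuous (see
\cite{Ke}).

There is an infinite set of coordinates such that $\bigcap_jO_j$
contains all sequences with certain fixed values outside this set.
Indeed, at stage $j$ leave the next coordinate free, and then fix a
finite block of further coordinates so that each of the $2^j$ resulting
cylinders lies in the dense open set $O_j$. Passing to the subsequence
of $(f_n)$ indexed by the free coordinates, we may thus assume that
$\iota:\Sigma\to Y$ is continuous, with $f_n(\iota\omega)\le a$ if
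$\omega_n=0$ and $f_n(\iota\omega)\ge b$ if $\omega_n=1$.

Let $\tau_n$ flip the $n$-th coordinate of $\Sigma$, and let
$r_n(\omega)=2\omega_n-1$. The set
$$
M_0=\{\nu\in\Prob(\Sigma):\tau_n\nu\le3\nu\text{ for all }n\}
$$
is weak$^*$ compact and convex, and contains the uniform measure. For
$\nu\in M_0$ define probability measures
$$
\nu_n^\pm=\Big(\frac12\pm\frac{r_n}4\Big)(\nu+\tau_n\nu).
$$
We have $\tau_n\nu_n^\pm=\nu_n^\mp\le3\nu_n^\pm$. For $m\ne n$ we have
$\tau_m\nu_n^\pm\le3\nu_n^\pm$, because $\tau_m$ commutes with $\tau_n$
and preserves $r_n$. Thus $\nu_n^\pm\in M_0$.

Moreover $\nu_n^\pm\le3\nu$, and $\nu_n^\pm$ agrees with $\nu$ on
functions of the first $n-1$ coordinates. So the densities
$d\nu_n^\pm/d\nu$ are uniformly bounded and converge to $1$ against a
dense subset of $L^1(\nu)$. They therefore converge to $1$ weakly in
$L^1(\nu)$, and $\nu_n^\pm\to\nu$ weakly.

Finally, $\nu+\tau_n\nu$ gives mass $1$ to each of the sets
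$\{\omega_n=0\}$ and $\{\omega_n=1\}$. Hence
$$
(\nu_n^+-\nu_n^-)(f_n\circ\iota)
=\frac12\int r_n\cdot(f_n\circ\iota)\,d(\nu+\tau_n\nu)\ge\frac{b-a}2 .
$$
The push-forward $\iota_*$ is linear, bounded and weak$^*$ continuous,
so $M=\iota_*M_0$ has the required property.
\end{proof}

Suppose that the separable space $V$ contains $\ell_1$. Apply
Proposition~\ref{p:wild} to $Y=B_{V^*}$ and $\F=B_V$. Let $C$ be the
image of $M$ under the adjoint of the embedding $V\to C(Y)$. Then $C$
is weak$^*$ compact and convex, and each of its nonempty relatively
weakly open subsets has diameter at least $c$. So (2), (3), (4) and (5)
fail.

The set $B=B_{V^*}+C-C$ is the dual unit ball of an equivalent norm on
$V$. Every slice of $B$ contains a translate of a slice of $C$, and so
has diameter at least $c$. By Proposition~\ref{p:Sm}, the bidual norm
$\sigma_B$ is nowhere Fr\'echet differentiable. Thus (6) and (7) fail
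as well, and Theorem~\ref{th:main} is proved.

\section{Proof of Theorem~\ref{th:dyn}}\label{s:dyn}

We use the following known criterion: {\em $X$ is tame if and only if
every sequence of translations has a pointwise convergent subsequence.}
In one direction, Rosenthal compacta are sequentially compact
\cite{Ro77,BFT}. In the other, Proposition~\ref{p:ros}(1) shows that
$f\circ p$ is Baire 1 for all $f\in C(X)$ and $p\in E(X)$. Hence every
$p\in E(X)$ is Baire 1, and \cite[Theorem 6.3]{GMU} applies.

$(1)\Rightarrow(2)$. Let $X$ be tame and let $Y\subset X$ be nonempty
and closed. Let $\F$ consist of the functions $y\mapsto d(gy,z)$ on
$Y$, where $g\in G$ and $z\in X$. This family is tame by the criterion.
The associated metric $\rho$ is $d_G$, and $K$ consists of the
functions $h(y)=d(py,z)$ with $p\in E(X)$ and $z\in X$. Each such
function satisfies $|h(x)-h(y)|\le d(px,py)$. Hence every point
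provided by Corollary~\ref{c:PC} is a point of $E$-equicontinuity of
$Y$; to ensure the condition $y\in L$, include the identity among the
$p_j$. Thus $X$ is $E$-HAE.

If translations $g_n$ converge pointwise on $X$ to a map $p$, then
$g_n\mu\to p_*\mu$ for every $\mu\in\Prob(X)$, by dominated
convergence. So $\Prob(X)$ is tame too, and it is $E$-HAE by what we
have just proved.

$(2)\Rightarrow(3)$ follows from Baire's theorem.

$(3)\Rightarrow(1)$. Suppose that $X$ is not tame. Then
$\F=\{f\circ g:g\in G\}$ is not tame for some $f\in C(X)$, since
otherwise a diagonal argument over a countable dense subset of $C(X)$
would verify the criterion. Take $M$, $f_n=f\circ g_n$ and $c$ from
Proposition~\ref{p:wild}. Let $\mu\in M$, with the corresponding
sequences $\mu_n^\pm$.

Let $q\in E(\Prob(X))$ be the limit of a net of translations
$g_\alpha$, and let $\psi\in C(X)$. The function
$\nu\mapsto(q\nu)(\psi)$ on $\Prob(X)$ is given by an element of
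$C(X)^{**}$, namely by any weak$^*$ cluster point of the net
$\psi\circ g_\alpha$. Since $\mu_n^\pm\to\mu$ weakly, it follows that
$q\mu_n^\pm\to q\mu$ in $\Prob(X)$ for every such $q$.

If $\mu$ were a point of $E$-equicontinuity of $M$, we would get
$g\mu_n^\pm\to g\mu$ uniformly in $g\in G$. This is impossible, because
$(g_n\mu_n^+)(f)-(g_n\mu_n^-)(f)\ge c$ for all $n$. So the closed
convex set $M$ has no point of $E$-equicontinuity, and the theorem is
proved.

\section{Some applications and remarks}\label{s:appl}

\subsection{Symbolic systems}

For subshifts, $E$-equicontinuity takes a combinatorial form.

\begin{corollary}\label{c:shift}
Let $G$ be a countable group, $A$ a finite alphabet, and
$X\subset A^G$ a tame subshift. For a comeagre set of $x\in X$ there
are finitely many ultrafilters $u_1,\dots,u_k$ on $G$ such that $x$ is
the only $y\in X$ satisfying
$$
\lim_{g\to u_j}y(g)=\lim_{g\to u_j}x(g)\qquad(j=1,\dots,k).
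$$
\end{corollary}

\begin{proof}
Assume that $A\subset\Z$, and apply Corollary~\ref{c:PC} with $\e=1/2$
to the tame family of coordinate functions. Its pointwise closure
consists of the limits along ultrafilters, and $\rho(x,y)\ge1$ for
$x\ne y$. The neighborhood $L$ may be taken to be a cylinder, and a
cylinder is described by finitely many principal ultrafilters.
\end{proof}

For a closed subset of $\{0,1\}^G$ of finite VC-dimension, a dense set
of such points is provided by the theorem of Bays, Kaplan and Simon
\cite{BKS}, together with bounds on the complexity. Their proof is an
induction on the VC-dimension. A tame subshift can have infinite
VC-dimension, even when it is minimal and $G=\Z$, as the tame nonnull
example of Kerr and Li \cite{KL} shows.

\begin{remark}
In Theorem~\ref{th:dyn} the space $\Prob(X)$ cannot be left out of
condition (2). Let $X$ be the Cantor set and $G$ its full homeomorphism
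group, so that $E(X)=X^X$. This system is not tame. It is $E$-HAE,
because for each $x$ some element of $E(X)$ takes one value at $x$ and
another value everywhere else.
\end{remark}

\subsection{Diameter two properties}

Langemets and L\'opez-P\'erez \cite{LL} proved that a separable space
containing $\ell_1$ has an equivalent norm for which every convex
combination of slices of the dual ball has diameter $2$. Together with
Theorem~\ref{th:main}, this leaves no intermediate behavior.

\begin{corollary}
Every separable Banach space $V$ satisfies exactly one of the
following:
\begin{enumerate}
\item for every equivalent norm on $V$, the dual ball is the norm
closed convex hull of its strongly exposed points;
\item for some equivalent norm on $V$, all convex combinations of
slices of the dual ball have diameter $2$.
\end{enumerate}
In particular, the second alternative holds whenever $B_{V^*}$ is not
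dentable.
\end{corollary}

\subsection{Nonseparable spaces}

We finish by showing that Theorem~\ref{th:main} needs separability. The
example is built on Kurepa's tree of well-ordered sets of rationals.

\begin{example}\label{ex:nonsep}
There is a Rosenthal space $V$ for which conditions (2)--(7) of
Theorem~\ref{th:main} all fail.

Let $T$ be the set of well-ordered subsets of $\Q\cap(0,\infty)$ that
have a largest element. Write $s\sqsubseteq t$ if $s$ is an initial
segment of $t$, possibly equal to $t$. For a real $r\ge0$ and a
well-ordered set $t\subset\Q\cap(0,r]$, define $y_{t,r}\in[0,1]^T$ by
$$
y_{t,r}(s)=
\begin{cases}
\max\{0,\,1-r+\max s\}&\text{if }s\sqsubseteq t,\\
0&\text{otherwise.}
\end{cases}
$$
The set $Y$ of all these points is compact. Indeed, take the limit of a
family $y_{t_\alpha,r_\alpha}$ along an ultrafilter. If
$r_\alpha\to\infty$, the limit is $0=y_{\emptyset,0}$. Suppose that
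$r_\alpha\to r<\infty$. The sets $s\in T$ with
$s\sqsubseteq t_\alpha$ for almost all $\alpha$ form a chain that is
closed under initial segments in $T$. Its union $t$ is a well-ordered
subset of $(0,r]$, and the limit is $y_{t,r}$.

The coordinate functions $F_s(y)=y(s)$ form a tame family on $Y$. For,
by Ramsey's theorem, every sequence in $T$ has a subsequence $(s_n)$
that is $\sqsubseteq$-monotone or pairwise incomparable, and such that
$\max s_n$ converges in $[0,\infty]$. For each $t$ the truth value of
$s_n\sqsubseteq t$ is then eventually constant, so $F_{s_n}$ converges
pointwise.

The closed absolutely convex hull $W$ of this family is also tame. The
construction of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP},
applied to $W$, gives a Rosenthal space $V$ (for both facts see
\cite{GM12}). It comes with an operator $j:V\to C(Y)$ such that
$$
W\subset j(B_V)\subset\overline{2^kW+2^{-k}B_{C(Y)}}\qquad(k\ge1).
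$$
Hence, for every signed measure $\nu$ on $Y$ and every $k$,
\begin{equation}\label{e:DFJP}
\sup_{s\in T}|\nu(F_s)|\le\norm{j^*\nu}
\le2^k\sup_{s\in T}|\nu(F_s)|+2^{-k}\norm\nu .
\end{equation}
Let $\alpha(y)$ be the image under $j^*$ of the Dirac measure at $y$.
Then $\alpha(Y)\subset V^*$ is weak$^*$ compact.

Fix $y=y_{t,r}$ and rationals $q_n$ strictly decreasing to $r$. Put
$s_n=t\cup\{q_n\}$ and $y_n=y_{s_n,q_n}$. The difference $y_n-y$ equals
$1$ at the coordinate $s_n$, and has absolute value at most $q_n-r$ at
every other coordinate. By \eqref{e:DFJP}, we have
$\norm{\alpha(y_n)-\alpha(y)}\ge1$. Since the $s_n$ are distinct,
\eqref{e:DFJP} also shows that the Ces\`aro means of every subsequence
of $(\alpha(y_n))$ tend to $\alpha(y)$ in norm. So
$\alpha(y_n)\to\alpha(y)$ weakly.

Thus every nonempty relatively weakly open subset of $\alpha(Y)$ has
diameter at least $1$, and (5) fails. By Haydon's theorem \cite{Ha},
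the weak$^*$ closed convex hull $C$ of $\alpha(Y)$ is also its norm
closed convex hull. So every slice of $C$ meets $\alpha(Y)$ and has
diameter at least $1$. Hence (2), (3) and (4) fail, and the renorming
at the end of Section~\ref{s:part2} shows that (6) and (7) fail too.
\end{example}

\end{document}
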